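\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\adv}{{\rm adv}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The obstruction to conservation of the stress tensor in
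perturbative quantum field theory in curved spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine when a perturbatively interacting quantum field in curved
spacetime has a conserved stress tensor. We treat multiplets of bosons and
fermions in any dimension $D\ge2$, coupled to background metrics, gauge
fields and potentials. Starting from any prescription for time-ordered
products that obeys the standard axioms, we prove three results. (1) For
every polynomial interaction, the stress tensor and current acquire a
canonical local correction, after which their anomaly is exactly that of the
free theory. (2) This anomaly can be removed if and only if one invariant
polynomial of degree $D/2+1$ vanishes. (3) When it vanishes, the Principle
of Perturbative Agreement can be imposed for all backgrounds at once, under
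a nondegeneracy condition that is met by treating scalar and Dirac fields as
half-densities. The polynomial vanishes in odd dimensions, and for scalar and
Dirac fields in all dimensions. This removes the restriction $D>2$ from the
conservation theorem of Hollands and Wald and answers their question about
parity preserving theories. It also shows that Moretti's modified stress
tensor can be made conserved to all orders for every polynomial interaction.
\end{abstract}

\section{Introduction}

Hollands and Wald \cite{hw} proved that a scalar field with any polynomial
self-interaction has a conserved stress tensor, to all orders in perturbation
theory, on globally hyperbolic spacetimes of dimension $D>2$. Their tool was
the Principle of Perturbative Agreement: a change of the metric must have the
same effect whether one puts it in the free Lagrangian or treats it as an
interaction. They showed that the resulting condition, T11b, can be added to
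their other axioms for time-ordered products, and they derived conservation
from it.

Three questions were left open. First, they proved that T11b contradicts the
other axioms when $D=2$, so their theorem says nothing in that dimension.
Second, they found that T11b requires a certain closed two-form $E$ on the
space of metrics to be exact. They dealt with $E$ for the scalar field, and
asked whether it is exact in every parity preserving theory. Third, they
proposed analogous conditions for variations of a potential and of a gauge
field, but did not prove that these can be imposed together with T11b.

Later work has settled particular cases. Zahn constructed time-ordered
products for charged Dirac fields \cite{z1}, proved perturbative agreement
for variations of the gauge field when $D\le4$ \cite{z2}, and computed
anomalies of chiral fermions \cite{z3}. He also used perturbative agreement
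to prove an Adler--Bardeen theorem for renormalizable Yang--Mills theories in
$D=4$ \cite{z4}. Variations of the mass were studied in \cite{dhp}. In $D=2$,
Fr\"ob and Cadamuro \cite{fc} proved conservation of a corrected stress tensor
for the sine-Gordon model in Minkowski spacetime. In $D=4$, Costeri, Dappiaggi
and Goi \cite{cdg} extended Moretti's modification \cite{mo} of the free
stress tensor to cubic and quartic interactions through second order. The
purpose of this paper is to answer the three questions in general.

The difficulty in two dimensions illustrates our approach. The action of a
massless scalar field does not change under a Weyl rescaling of the metric.
Condition T11b therefore asserts that time-ordered products do not change
either, which is false. There are two ways to proceed. One may accept that
perturbative agreement fails, and prove that it fails by a local term. We
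shall see that this term is exactly what must be added to the interacting
stress tensor. Alternatively, one may notice that the argument assumes that
$\varphi$ is held fixed while the metric varies. If one holds
$|g|^{1/4}\varphi$ fixed instead, the action changes by a multiple of
$\varphi\nabla^a\nabla_a\varphi$. This vanishes on solutions but does not
vanish inside time-ordered products, and the contradiction disappears.

Our main results are as follows.
\begin{enumerate}
\item In any prescription, perturbative agreement holds up to a unique local
term (Theorem \ref{thm:alpha}). When this term is included in the interacting
stress tensor and current, their anomaly equals that of the free theory
(Theorem \ref{thm:cons}). This is true for nonrenormalizable interactions,
and it is true when the free anomaly does not vanish.
\item The free anomaly can be removed if and only if an invariant polynomial
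$p$ on the Lie algebra of the Lorentz and gauge groups vanishes. In
nondegenerate theories, $p=0$ is also necessary and sufficient for
perturbative agreement with respect to the metric, gauge field and potential
together (Theorem \ref{thm:obs}).
\item We have $p=0$ for scalar and Dirac fields in every dimension $D\ge2$,
and for every parity preserving theory without background gauge fields
(Corollary \ref{cor:van}).
\end{enumerate}

Several ideas used below are due to others. The induction on the number of
fields and the two-form $E$ come from \cite{hw}. The first result is modelled
on the anomalous Ward identities of \cite{bd,ym}; an identity of this kind
for Weyl transformations appears in \cite{fz}. Half-densities were advocated
by Fujikawa \cite{fu} as path integral variables. The description of anomalies
by invariant polynomials is familiar from the Euclidean and BRST approaches
\cite{aw,bz,bdk}. Our cohomological computation adapts the method of Anderson
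\cite{an} and Ferreiro P\'erez \cite{fp}, and we claim novelty only for its
application.

Section 2 describes the theories and the axioms. The existence of one
prescription obeying these axioms is an input, which we take from the
literature. Section 3 formulates perturbative agreement and states the two
basic theorems. Section 4 derives their consequences for interacting fields,
including an explicit conserved stress tensor for $P(\varphi)_2$ models in
curved spacetime. The two theorems are proved in sections 5 and 6, with two
auxiliary results deferred to the appendices.

\paragraph{Notation and Conventions.} The signature is $(-,+,\dots,+)$, the
volume form is $\epsilon$, and $\hbar=1$. The Green operators of $P$ obey
$P\Delta^{\ret/\adv}=1$, and $\Delta=\Delta^\ret-\Delta^\adv$. We say that one
object is \emph{later} than another if their supports lie, respectively,
to the future and to the past of some spacelike Cauchy surface. Fermions are
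handled by tensoring with an auxiliary Grassmann algebra, so that all fields
and functionals are even and no grading signs appear.

\section{Free fields and their time-ordered products}

\subsection{Backgrounds and the classical theory}

Let $L$ be the connected Lorentz group, or its spin cover if there are
fermions. Let $G$ be a real reductive algebraic group, for example a compact
group, and put $K=L\times G$. The Lie algebras of $G$ and $K$ are $\fg$ and
$\fk$. All representations are assumed to be finite dimensional and completely
reducible.

A \emph{background} $b=(g,A,V)$ consists of an oriented and time-oriented
globally hyperbolic metric on $M$, a connection on a principal $G$-bundle, and
a potential $V=(V_B,V_F)$. If there are fermions, we also fix a principal
$L$-bundle and let $g$ stand for a coframe, that is, an isomorphism of $TM$
with the associated Lorentz vector bundle. The bundles then stay fixed when
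$b$ varies. Compactly supported variations of $b$ are denoted by
$X=(h,\dot A,\dot V)$ and $Y$. The flat background on $\mathbb R^D$, with
$A=0$ and $V=0$, is denoted by $b_0$.

The bosons are Lorentz scalars in an orthogonal representation $\rho_B$ of
$G$. The fermions carry a representation $\rho_F$ of $G$. The field operator is
\begin{equation}
P=(\nabla^a\nabla_a-V_B)\oplus(\gamma^a\nabla_a-V_F),
\end{equation}
where the second summand is a sum of Dirac, Majorana or Weyl operators. The
potentials take values in fixed $K$-invariant spaces of matrices for which $P$
is formally symmetric. Theories with fewer backgrounds are obtained by
restriction. For instance, one may put $V_B=m^2+\xi R$, or let $A$ be a
connection for a subgroup. Our identities pass to such theories by the chain
rule.

To compare fields on different backgrounds, we fix a real number $w$ and
regard $\varphi$ as a density of weight $w$. Thus $\varphi$ is $|g|^{w/2}$
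times the usual field, and $P$ maps densities of weight $w$ to densities of
weight $1-w$. The choice made in \cite{hw} is $w=0$. The free action and its
variation at fixed $\varphi$ are
\begin{equation}
S_0=\tfrac12\langle\varphi,P\varphi\rangle,\qquad
Q_X=\delta_XS_0=\tfrac12\langle\varphi,P_X\varphi\rangle ,
\end{equation}
where $P_X=\delta_XP$ and the pairing does not depend on $b$. The functional
$Q_X$ combines the free stress tensor, current and mass term.

Let $\cF$ be the space of polynomial local functionals of $\varphi$ with
smooth, compactly supported coefficients. It does not depend on $b$. It is
spanned by smeared monomials $\Phi(f)$ in $\varphi$ and its covariant
derivatives. We write $\ell_f=\langle f,\varphi\rangle$, and $F'[u]$ for the
derivative of $F\in\cF$ with respect to $\varphi$ in the direction $u$.

An expression is \emph{natural} if, in an orthonormal frame, it is a
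$K$-equivariant polynomial with constant coefficients in the curvatures, in
$V$, in any further arguments it has, and in the covariant derivatives of all
of these. We use the following mass dimensions:
\[
\begin{array}{c|c|c|c|c|c}
h & \nabla,\ \dot A,\ V_F & \text{curvatures},\ V_B & \varphi_B & \varphi_F
& f \text{ in } \Phi(f)\\ \hline
0 & 1 & 2 & (D-2)/2 & (D-1)/2 & D-\dim\Phi
\end{array}
\]
A \emph{natural functional} is the integral of a natural scalar of dimension
$D$. We denote by $\cN^q$ the space of real natural functionals that are
alternating and $q$-linear in variations of $b$. The exterior derivative
$\delta$ on the space of backgrounds maps $\cN^q$ to $\cN^{q+1}$.

We call the theory \emph{nondegenerate} if the following conditions hold.
\begin{enumerate}
\item[(i)] In a purely bosonic theory, $w\ne(D-2)/2D$. If there are fermions,
$w\neq(D-1)/2D$ and the matrices $\gamma^a$ are linearly independent.
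\item[(ii)] The linear map $(\dot A,\dot V_F)\mapsto
(\rho_B(\dot A),\ \gamma^a\rho_F(\dot A_a)-\dot V_F)$ is injective.
\end{enumerate}
The second condition says that no background is redundant. The weight $w=1/2$
is allowed in every dimension. The weight $w=0$ is excluded only for purely
bosonic theories in $D=2$.

\begin{lemma}\label{lem:pi}
In a nondegenerate theory there is a natural, dimension preserving linear map
$\pi$ from quadratic functionals to variations such that $\pi Q_X=X$.
\end{lemma}

\begin{proof}
A quadratic functional equals $\frac12\langle\varphi,O\varphi\rangle$ for a
unique formally symmetric differential operator $O$, whose coefficients are
natural expressions in the test functions. Suppose that $O=P_X$.

The leading coefficient of the bosonic block of $P$ is $|g|^{1/2-w}g^{ab}$. Its
variation is proportional to $h^{ab}-(\frac12-w)g^{ab}h^c{}_c$, which determines
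$h$ unless $D(\frac12-w)=1$. The leading coefficient of the fermionic block is
$|\det e|^{1-2w}e^\mu_a\gamma^a$, where $e$ is the coframe. Its variation
determines that of $e$ unless $D(1-2w)=1$. By (i), we can thus read off $h$.

Subtract $P_{(h,0,0)}$ from $O$. By (ii), the first order bosonic coefficient
and the zeroth order fermionic coefficient of the difference determine
$(\dot A,\dot V_F)$. After subtracting their contribution, we read off
$\dot V_B$. Each of the three steps inverts an injective, pointwise,
$K$-equivariant linear map. By complete reducibility these maps have
equivariant left inverses, which define $\pi$ for arbitrary $O$.
\end{proof}

\subsection{The axioms for time-ordered products}

Let $\cW(b)$ be the algebra of Wick polynomials of the free quantum field
\cite{hw1}. In it, $\varphi(Pf)=0$ and
$[\varphi(f),\varphi(f')]=\ii\langle f,\Delta f'\rangle\one$. Time-ordered
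products are symmetric multilinear maps $\T$ from $\cF$ to $\cW(b)$. We encode
them in the formal series $\cS(F)=\T(e^{\ii F})$, with $\cS(0)=\one$ and
$\cS(F+c)=e^{\ii c}\cS(F)$ for constants $c$.

For any formal series $\Psi(F)$, let $\partial_H\Psi$ be its derivative in the
direction $H\in\cF$. For example, $\partial_H\cS=\ii\T(H\otimes e^{\ii F})$.
If $H$ and $H'$ themselves depend on $F$, then
$[\partial_H,\partial_{H'}]=\partial_{\partial_HH'-\partial_{H'}H}$. A
multilinear term $\Psi_n(F_1,\dots,F_n)$ with homogeneous $F_i$ has
\emph{order} $N$ if the degrees of the $F_i$ in $\varphi$ add up to $N$.

A \emph{prescription} is a choice of $\T$ on all backgrounds that satisfies
the axioms T1--T10 and T11a of \cite{hw}. Symmetry (T6) and the Leibniz rule
(T10) are built into our definition. The other axioms are the following.

\paragraph{T1, T2 Covariance and scaling.} The maps $\T$ commute with
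causality preserving embeddings of backgrounds, which include gauge
transformations. Under a constant rescaling of $b$ they scale according to
their dimension, up to a polynomial in the logarithm of the scale.

\paragraph{T3--T5 Regularity.} Let $b_s$ be a smooth family of backgrounds
with a smooth family $\omega_s$ of Hadamard two-point functions. The quasifree
expectation values of $\T(\Phi_1(x_1)\cdots\Phi_n(x_n))$ are distributions in
$(s,x_1,\dots,x_n)$. At every point of their wave front set, the spacetime
covector $k=(k_1,\dots,k_n)$ is nonzero. Moreover, $k_i$ is the net flow at
$x_i$ in some graph whose edges are null geodesics, each carrying a
future-directed, coparallel covector from its earlier to its later end. The
analytic version, T5, is not used in our proofs, but our redefinitions
preserve it.

\paragraph{T7, T8 Unitarity and causality.} For real $F$, $\cS(F)$ is unitary.
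If $F_1$ is later than $F_2$, then $\cS(F_1+F_2)=\cS(F_1)\cS(F_2)$.

\paragraph{T9, T11a Linear fields.} We have $\cK^\ret_f\cS=\cK^\adv_f\cS=0$,
where
\begin{equation}\label{K}
\begin{aligned}
\cK^\ret_f\Psi&=\partial_{\ell_f+F'[\Delta^\ret f]}\Psi-\ii\varphi(f)\Psi,\\
\cK^\adv_f\Psi&=\partial_{\ell_f+F'[\Delta^\adv f]}\Psi-\ii\Psi\varphi(f).
\end{aligned}
\end{equation}
The first equation is T11a. The difference of the two is the commutator
axiom T9. Writing $t_X=\T(Q_X)$, we have in particular
\begin{equation}\label{tcomm}
[t_X,\varphi(f)]=\ii\varphi(P_X\Delta f).
\end{equation}

To describe changes of prescription, we define a \emph{vertex} to be a
sequence $z=(z_n)_{n\ge1}$ of real natural functionals $z_n(F_1,\dots,F_n)$
that are symmetric and multilinear, and that vanish when any $F_i$ has degree
zero or one. A vertex generates the formal series with values in $\cF$
\begin{equation}
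z^\sharp(F)(\varphi)=\sum_{n\ge1}\frac1{n!}\,
z_n\big(F(\varphi+\cdot),\dots,F(\varphi+\cdot)\big).
\end{equation}
For all smooth $u$ and all test sections $f$, this series obeys
\begin{equation}\label{sharp}
z^\sharp(F)'[u]=\partial_{F'[u]}z^\sharp(F),\qquad
\partial_{\ell_f}z^\sharp=0 .
\end{equation}
We also use vertices that depend linearly on a variation $X$.

We shall need four standard facts.
\begin{enumerate}
\item[(F1)] An element of $\cW(b)$ that commutes with every $\varphi(f)$ is a
c-number, that is, a multiple of $\one$ \cite[Prop.~2.1]{hw1}.
\item[(F2)] If two backgrounds agree outside a compact set, identifying their
fields in the past gives a $*$-isomorphism of their algebras. These
isomorphisms compose, and they commute with embeddings and rescalings. We
always use them to regard $\cS$, on a family of backgrounds, as taking values
in one algebra. Then $\cS$ depends smoothly on the parameters of the family,
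and so does a transported Hadamard two-point function
\cite[\S4.1, App.~A]{hw}. The derivatives $\delta_X$ commute, obey the product
rule, and satisfy
\begin{equation}\label{dphi}
\delta_X\varphi(f)=-\varphi(P_X\Delta^\adv f).
\end{equation}
\item[(F3)] If $X$ is later than $F$, then $\delta_X\cS(F)=0$. If $X$ is
earlier than $F$, then $\delta_X\cS(F)=\ii[\cS(F),t_X]$. These follow from T1
and the formula for relative Cauchy evolution \cite{bfv},
\cite[\S4.3]{hw}.
\item[(F4)] If $z$ is a vertex, then $F\mapsto\cS(F+z^\sharp(F))$ is again a
prescription \cite[\S6]{hw}.
\end{enumerate}
Prescriptions and these properties are established in \cite{hw1,hw2,hw} for
the scalar field in every dimension $D\ge2$, with or without a potential. For
Dirac fields and gauge multiplets see \cite{z1,z2,ym,z4}. For a general
multiplet we take one prescription, together with (F1)--(F4), as given.

Finally, let $\Lambda$ be a compactly supported infinitesimal automorphism of
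the bundles. It consists of a vector field and an infinitesimal gauge
transformation, including a local Lorentz transformation if $g$ is a coframe.
It changes $b$ by a variation $\hat\Lambda$ and changes $\varphi$ by
$\Lambda\varphi$. Since $\Lambda$ acts trivially in the past, T1 and the
invariance of the action give
\begin{equation}\label{cov}
\delta_{\hat\Lambda}\cS(F)=\partial_{F'[\Lambda\varphi]}\cS(F),\qquad
Q_{\hat\Lambda}=-\langle\Lambda\varphi,P\varphi\rangle .
\end{equation}

\section{Perturbative agreement and its obstruction}

\subsection{Formulation of condition T11}

Perturbative agreement requires the change of $\cS(F)$ under $b\to b+X$ to
equal, to first order in $X$, its retarded response to the interaction $Q_X$.
We write this as follows.

\paragraph{T11 Background variations.} For all $X$, we have $\cD_X\cS=0$, where
\begin{equation}
\cD_X\Psi=\delta_X\Psi-\partial_{Q_X}\Psi+\ii\,t_X\Psi .
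\end{equation}

For $w=0$, the three components of $X$ give the conditions T11b, T11d and T11c
of \cite{hw}. No variation of $F$ appears because $F$ does not depend on $b$.

Two quantities will govern T11. They are
\begin{equation}\label{EB}
B(\Lambda)=t_{\hat\Lambda},\qquad
E(X,Y)=\delta_Xt_Y-\delta_Yt_X+\ii[t_X,t_Y].
\end{equation}
The first is the anomaly of the free theory: $B=0$ is the smeared form of the
conservation laws for the free stress tensor and current. The second is, up
to a factor, the two-form of \cite[\S6.2.6]{hw}.

\subsection{Statement of the two basic theorems}

\begin{thm}\label{thm:alpha}
For every prescription there is a unique vertex $c_X$, linear in $X$, such
that $\alpha_X=c_X^\sharp$ satisfies
\begin{equation}\label{anom}
\cD_X\cS(F)=\partial_{\alpha_X(F)}\cS(F).
\end{equation}
\end{thm}

Let $\cI$ be the space of real $K$-invariant homogeneous polynomials of degree
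$D/2+1$ on $\fk$, with $\cI=0$ for odd $D$. Proposition \ref{prop:coh} in
appendix B identifies $\cI$ with the cohomology group $H^2(\cN,\delta)$.

\begin{thm}\label{thm:obs}
Let $D\ge2$.
\begin{enumerate}
\item[(a)] The quantities $B$ and $E$ are c-numbers given by natural
functionals, and $\delta E=0$. The class of $E$ does not depend on the
prescription. It therefore defines a polynomial $p\in\cI$.
\item[(b)] For $C\in\cN^1$, we have $B(\Lambda)+C(\hat\Lambda)=0$ for all $b$
and $\Lambda$ if and only if $E+\delta C=0$. Such a $C$ exists if and only if
$p=0$.
\item[(c)] In a nondegenerate theory, a prescription satisfying T11 exists if
and only if $p=0$. Any prescription with $B=0$ can be made to satisfy T11
without changing its Wick powers.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:van}
We have $p=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ is odd.
\item[(b)] $G$ is finite and $D$ is divisible by four.
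\item[(c)] The free theory has a spatial reflection symmetry that acts
trivially on $G$, and no nonzero $G$-invariant linear form on $\fg$ is
preserved by all of its charge conjugation symmetries.
\end{enumerate}
\end{cor}

\paragraph{Remarks:} {\bf (1)} Case (c) includes every parity preserving
theory with $\fg=0$. This answers the question raised in
\cite[\S6.2.6]{hw}. It also includes bosons with the full orthogonal group,
and massive Dirac fields with $G=U(N)$. By restriction, it covers such fields
with any subgroup as gauge group. Hence charged Dirac fields satisfy T11 in
every dimension, jointly for the metric, gauge field and mass. This proves
and extends the statement anticipated in \cite{z2}.

\smallskip\noindent
{\bf (2)} For $D=2$ and trivial $G$, the space $\cI$ is one dimensional. The
parity violating cocycle exhibited in \cite{hw} is therefore the only one, up
to scale and exact terms.

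\section{Consequences for interacting fields}

\subsection{The conservation law}

Let $L_1$ be any natural polynomial Lagrangian in $\varphi$, of any dimension.
Put $I=\kappa\int\theta L_1\epsilon$, where $\kappa$ is a formal parameter and
$\theta$ is a cutoff function equal to one on an open region $\mathcal O$. The
Bogoliubov formula defines
\begin{equation}
\cS_I(F)=\cS(I)^{-1}\cS(I+F),\qquad
H_I=-\ii\,\cS(I)^{-1}\partial_H\cS(I).
\end{equation}
For $X$ supported in $\mathcal O$, let $J_X=Q_X+\delta_XI$ be the variation of
the full classical action, and define
\begin{equation}\label{Theta}
\Theta(X)=\big(J_X+\alpha_X(I)\big)_I .
\end{equation}
At each order in $\kappa$, the correction $\alpha_X(I)$ is a natural polynomial
field smeared with $X$, and it does not depend on $\theta$.

In a bosonic theory we may write
$\Theta(X)=\int(\frac12h_{ab}\Theta^{ab}+\dot A_aj^a+\dot V\,O)\epsilon$. The
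equation $\Theta(\hat\Lambda)=0$ then consists of the continuity equation for
$j^a$ and the law $\nabla^a\Theta_{ab}=F_{ba}j^a+O\,\nabla_bV$, where $F_{ab}$
is the field strength. If the metric is the only background, it is the
equation $\nabla^a\Theta_{ab}=0$.

\begin{thm}\label{thm:cons}
Let $D\ge2$, and let $\Lambda$ and $X$ be supported in $\mathcal O$.
\begin{enumerate}
\item For every prescription and every $L_1$, to all orders in $\kappa$,
\begin{equation}\label{nonren}
\Theta(\hat\Lambda)=B(\Lambda)\one .
\end{equation}
\item If $p=0$, there is a $C\in\cN^1$, independent of $L_1$, such that
$\Theta+C\one$ is conserved. If $p\ne0$, no choice of prescription and of
$C\in\cN^1$ makes it conserved.
\item If $p=0$ and the theory is nondegenerate, there is one prescription in
which the uncorrected field $\Theta(X)=(J_X)_I$ is conserved for every $L_1$.
In this prescription we also have, for all $F\in\cF$,
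\begin{align}
\partial_{J_{\hat\Lambda}}\cS_I(F)&=\partial_{F'[\Lambda\varphi]}\cS_I(F),
\label{ward}\\
\delta_X\cS_I(F)&=\partial_{J_X}\cS_I(F)-\ii\,\Theta(X)\cS_I(F).
\label{intppa}
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
Put $X=\hat\Lambda$ in \eqref{anom} and use \eqref{cov}. This gives
\begin{equation}\label{master}
\partial_{Q_{\hat\Lambda}+\alpha_{\hat\Lambda}(F)-F'[\Lambda\varphi]}\,\cS(F)
=\ii B(\Lambda)\cS(F).
\end{equation}
Since $L_1$ is natural and $\theta=1$ near the support of $\Lambda$, we have
$I'[\Lambda\varphi]=-\delta_{\hat\Lambda}I$. Set $F=I$ and multiply by
$-\ii\cS(I)^{-1}$. As $B$ is a c-number, we obtain \eqref{nonren}. Statement 2
now follows from Theorem \ref{thm:obs}(b).

For statement 3, choose a prescription satisfying T11. Then $\alpha=0$. Also
$E=0$ by \eqref{curv} below, so $B=0$. Replacing $F$ by $I+F$ in
\eqref{master} gives \eqref{ward}. Finally, T11 and the chain rule give
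\[
\delta_X[\cS(I+F)]=\partial_{J_X}\cS(I+F)-\ii t_X\cS(I+F).
\]
Apply this to both factors of $\cS_I(F)$. The terms containing $t_X$ cancel,
and \eqref{intppa} remains.
\end{proof}

\paragraph{Remark:} Equation \eqref{ward} is the interacting Ward identity.
Equation \eqref{intppa} is T11 for the interacting theory. It shows that the
conserved field $\Theta$ is also the one that measures the response to a
change of the background.

\subsection{The scalar field}

Consider one real scalar field. In this subsection formulas are written in
terms of the usual, undensitized field $\varphi$. Holding $|g|^{w/2}\varphi$
fixed means that $\delta\varphi=-\frac w2h^c{}_c\varphi$. The classical stress
tensor for weight $w$ is therefore
\begin{equation}\label{Thetaw}
\Theta_w^{ab}=\Theta_0^{ab}-w\,g^{ab}\varphi\,
\Big(P\varphi+\frac{\delta L_1}{\delta\varphi}\Big),
\end{equation}
where $\Theta_0^{ab}$ is the usual one. The two agree on classical solutions.

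Since $p=0$, Theorem \ref{thm:obs} shows that T11 can be imposed for every
$w\ne(D-2)/2D$. In $D=2$ the excluded weight is $w=0$, and this is the case
covered by the no-go result of \cite{hw}.

Now take a prescription whose Wick powers are defined by subtracting the
local Hadamard parametrix; such prescriptions exist \cite[\S6.1]{hw}. By
\cite[Lemma 2.1]{mo} there is a natural scalar $q$ such that
\begin{equation}\label{moretti}
\T(\varphi P\varphi)=q\one,\qquad
\T(\nabla_a\varphi\,P\varphi)=\eta_D\nabla_aq\,\one,\qquad
\eta_D=\frac{D}{2(D+2)} .
\end{equation}
If $\Lambda$ is the vector field $\zeta^a$, then \eqref{cov} gives
$B(\Lambda)=(\eta_D-w)\int\zeta^a\nabla_aq\,\epsilon$. Thus $B=0$ for
$w=\eta_D$. This weight never equals $(D-2)/2D$. Theorems \ref{thm:obs}(c) and
\ref{thm:cons} give the following result.

\begin{cor}
In every dimension $D\ge2$ there is a prescription with Hadamard Wick powers
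in which the tensor \eqref{Thetaw}, with $w=\eta_D$, is conserved to all
orders for every polynomial interaction.
\end{cor}

For $L_1=0$ this tensor is Moretti's. It was thought unlikely in
\cite[\S3.2]{hw} that his construction would extend naturally to interacting
fields. For interactions without derivatives in $D=2$, we can also keep $w=0$
and find the correction in \eqref{Theta} exactly.

\begin{prop}
Let $D=2$, $V=m^2+\xi R$ and $L_1=-U(\varphi)$, with $U$ a polynomial. In
every prescription with Hadamard Wick powers, the interacting field
\begin{equation}\label{twod}
\Theta_0^{ab}+\frac1{8\pi}\,g^{ab}\Big(\frac R6-m^2-\xi R-\kappa U''(\varphi)\Big)
\end{equation}
is conserved to all orders, on every globally hyperbolic spacetime.
\end{prop}

\begin{proof}
Take $w=0$. The test function in $\int f\varphi^k\epsilon$ has dimension two,
which is the total dimension available in a vertex. On such arguments only
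the term of $c_X$ with $n=1$ can be nonzero, and it is a constant multiple of
$\int fh^a{}_a\,\epsilon$.

We may compute the constants on $b_0$ with $h=2\sigma g$. For this variation
$Q_X=0$, so \eqref{anom} gives $\T(\alpha_X(F))=\delta_X\T(F)$ at first order in
$F$. The solutions of the wave equation do not change. The parametrix is
$-\frac1{4\pi}$ times the logarithm of the squared geodesic distance, so its
variation on the diagonal is $-\sigma/2\pi$. Hence
$\delta_X\T(U)=\frac{\sigma}{4\pi}\T(U'')$. Since $h^a{}_a=4\sigma$, we obtain
\[
\alpha_X(I)=-\frac{\kappa}{16\pi}\int h^a{}_a\,U''(\varphi)\,\epsilon .
\]
By \eqref{moretti}, the free anomaly is cancelled by
$C(X)=-\frac{\eta_2}{2}\int h^a{}_a\,q\,\epsilon$. In two dimensions the
Hadamard recursion gives $q=(V-R/6)/2\pi$. Theorem \ref{thm:cons} now yields
\eqref{twod}.
\end{proof}

Applied term by term to $U\propto\cos\beta\varphi$, equation \eqref{twod}
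multiplies the potential by $1-\beta^2/8\pi$. This agrees with the flat
spacetime result of \cite{fc}.

\section{Proof that perturbative agreement fails only by a local term}

We prove Theorem \ref{thm:alpha} by induction on the order $N$. Suppose that
we have a vertex $c_X$, with terms of order less than $N$ only, such that
\begin{equation}
\cR_X(F)=\cD^\alpha_X\cS(F),\qquad
\cD^\alpha_X=\cD_X-\partial_{\alpha_X(F)},
\end{equation}
vanishes in all orders less than $N$. The induction starts with $c_X=0$,
because $\cD_X\cS$ vanishes at $F=0$. Constant arguments can be ignored, since
$\cR_X(F+c)=e^{\ii c}\cR_X(F)$. Let $r_X$ denote the terms of order $N$ in
$\cR_X$. We shall show that $-\ii r_X$ is a vertex.

\subsection{Proof that $r_X$ is a c-number and vanishes on linear arguments}

We claim that, for $\bullet=\ret$ and for $\bullet=\adv$,
\begin{equation}\label{DK}
[\cD^\alpha_X,\cK^\bullet_f]=-\cK^\bullet_{P_X\Delta^\bullet f}.
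\end{equation}
Put $u=\Delta^\bullet f$, so that $\delta_Xu=-\Delta^\bullet P_Xu$. Consider
the four terms of $\cD^\alpha_X$ in turn.
\begin{enumerate}
\item By \eqref{dphi}, the commutator of $\delta_X$ with $\cK^\bullet_f$ is
$-\partial_{F'[\Delta^\bullet P_Xu]}$ plus multiplication by
$\ii\varphi(P_X\Delta^\adv f)$. The multiplication is on the left in the
retarded case and on the right in the advanced case.
\item The term $-\partial_{Q_X}$ contributes
$-\partial_{Q_X'[u]}=-\partial_{\ell_{P_Xu}}$.
\item By \eqref{tcomm}, the term $\ii t_X$ contributes left multiplication by
$\ii\varphi(P_X\Delta f)$ in the retarded case. It contributes nothing in the
advanced case.
\item The term $-\partial_{\alpha_X}$ contributes nothing, by \eqref{sharp}.
\end{enumerate}
In both cases the multiplication operators add up to $\ii\varphi(P_Xu)$. This
proves \eqref{DK}.

Since $\cK^\bullet_f\cS=0$ for all $f$ and $b$, it follows that
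$\cK^\bullet_f\cR_X=0$. At order $N$, the equation
$(\cK^\ret_f-\cK^\adv_f)\cR_X=0$ reads $[r_X,\varphi(f)]=0$, because its
remaining term involves $\cR_X$ at order $N-1$. By (F1), $r_X$ is a c-number.
At order $N-1$, the only surviving term of $\cK^\ret_f\cR_X=0$ is
$\partial_{\ell_f}r_X$. Hence $r_X$ vanishes when one of its arguments is
linear.

For real $F$, unitarity shows that $\cS^{-1}\cR_X$ is anti-hermitian. Its terms
of order $N$ are $r_X$, so $-\ii r_X$ is real.

\subsection{Proof that $r_X$ is supported on the total diagonal}

Let $F_1$ be later than $F_2$. We have
\begin{equation}\label{fact}
\cR_X(F_1+F_2)=
\begin{cases}
\cR_X(F_1)\cS(F_2)&\text{if $X$ and $F_1$ are together later than $F_2$},\\
\cS(F_1)\cR_X(F_2)&\text{if $X$ and $F_2$ are together earlier than $F_1$}.
\end{cases}
\end{equation}
To see this, note that $Q_X$ and $\alpha_X$ are supported within the support
of $X$. Also, $\alpha_X(F)$ depends only on $F$ near that support. The first
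case now follows from T8 and $\delta_X\cS(F_2)=0$. In the second case, T8 and
(F3) give
\[
\cR_X(F_1+F_2)=\ii[\cS(F_1),t_X]\cS(F_2)
+\cS(F_1)(\delta_X-\partial_{Q_X+\alpha_X})\cS(F_2)
+\ii t_X\cS(F_1)\cS(F_2),
\]
which equals $\cS(F_1)\cR_X(F_2)$.

If the points $y,x_1,\dots,x_n$ do not all coincide, some spacelike Cauchy
surface separates them into two nonempty groups. Let $X$ be supported near $y$
and the arguments $F_i$ near $x_i$. By \eqref{fact}, the arguments in the group
that does not contain $y$ factor out of $\cR_X$. What remains is $\cR_X$ at an
order less than $N$, which is zero. By a partition of unity,
$r_X(F_1,\dots,F_n)$ therefore vanishes whenever the supports of
$X,F_1,\dots,F_n$ have no common point.

\subsection{Proof that $r_X$ is a natural functional}

Write $F_i=\Phi_i(f_i)$, and let $b$ and $X$ depend smoothly on parameters $s$.
Call a distribution in $(s,x_1,\dots,x_n)$ \emph{regular} if every point of its
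wave front set over $x_1=\dots=x_n$ has $k\ne0$ and $\sum_ik_i=0$. By T3 and
T4, the expectation values of time-ordered products are regular. Regularity is
preserved by differentiation, by multiplication with smooth functions, and by
fixing a parameter. We use the wave front calculus of \cite[Ch.~8]{ho}.

Since $r_X$ is a c-number, it equals its own expectation value with respect to
$\omega_s$. We check that each of the four terms of $\cR_X$ has a regular
expectation value.
\begin{enumerate}
\item By (F2), the term $\delta_X\cS$ gives the derivative, at $\sigma=0$, of
an expectation value on the family $b+\sigma X$. This is regular.
\item The term $\partial_{Q_X}\cS$ has one more point $y$, which is integrated
against $X$. Only covectors that vanish at $y$ survive the integration. Suppose
that all $x_i$ equal $x$. If $y\ne x$, the edges at $y$ all contribute
covectors in the same half of the light cone. Their sum can vanish only if
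there are no such edges, and then $\sum_ik_i=0$. If $y=x$, the total flow
vanishes, and again $\sum_ik_i=0$.
\item The term $\partial_{\alpha_X}\cS$ is a sum of time-ordered products in
which some of the $x_i$ have been merged. They are multiplied by smooth
functions and by the delta functions that merge these points, and then
differentiated. The covector at the merged point is the sum of the
corresponding $k_i$, so the result is regular.
\item By Wick's theorem, the term $t_X\cS$ gives expectation values of
time-ordered products, multiplied either by $\langle t_X\rangle$ or by a factor
of the form $\int X(y)\,\omega_s(y,x_i)\,\omega_s(y,x_j)$, possibly with
derivatives. Such a factor is smooth, because two covectors at $y$ in the same
half of the light cone cannot add up to zero.
\end{enumerate}

Thus $r_X$ is a regular distribution supported on the diagonal. In local
coordinates it is a locally finite sum of transverse derivatives of the delta
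function of the diagonal. Its coefficients are, up to constants, the moments
\[
\int r_X(s;x,x+y_2,\dots,x+y_n)\,y^\beta\,\dd y_2\cdots\dd y_n .
\]
A singularity of a moment would require a covector with $k_2=\dots=k_n=0$,
which regularity excludes. So the coefficients are smooth in $(s,x)$.
Integrating by parts, we obtain a unique representation
\begin{equation}
r_X=\sum_{\beta_2,\dots,\beta_n}\int C^{\beta_2\dots\beta_n}[b,X]\;
f_1\,\nabla_{\beta_2}f_2\cdots\nabla_{\beta_n}f_n\;\epsilon
\end{equation}
in terms of symmetrized covariant derivatives.

The coefficients $C[b,X]$ are linear in $X$ and smooth in families. By T1, (F2)
and the support property, they depend covariantly on the germs of $b$ and $X$.
By T2 and (F2), they scale almost homogeneously. Lemma \ref{lem:poly} in
appendix A shows that they are natural, and that those of negative dimension
vanish.

\subsection{Completion of the induction}

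We have shown that $-\ii r_X$ is a vertex. Add it to $c_X$. This leaves $\cR_X$
unchanged in orders less than $N$. At order $N$, it changes $\alpha_X$ by the
constant $-\ii r_X$, and hence changes $\cR_X$ by $-r_X$. The new $\cR_X$
therefore vanishes through order $N$. The same computation shows that there is
no other choice for the terms of order $N$ in $c_X$. This proves Theorem
\ref{thm:alpha}. \qed

\section{Proof that the polynomial $p$ is the only obstruction}

\subsection{Proof that $E$ defines a class independent of the prescription}

Since $\delta_XQ_Y=\delta_YQ_X$, we have
\begin{equation}\label{curv}
[\cD_X,\cD_Y]\Psi=\ii E(X,Y)\Psi .
\end{equation}
Take $\Psi=\cS$, use \eqref{anom}, and set $F=0$. This gives
\begin{equation}
E(X,Y)=\big(c_X(Q_Y)-c_Y(Q_X)\big)\one ,
\end{equation}
so $E\in\cN^2$. Since $E$ is a c-number, the Jacobi identity for the operators
$\cD_X$ reduces to $\delta E=0$.

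By \eqref{cov} and T9, the commutator of $B(\Lambda)$ with $\varphi(f)$ is a
multiple of $\varphi(P\Lambda\Delta f)$. This vanishes, because
$\Lambda\Delta f$ has compact support. So $B$ is a c-number. By \eqref{tcomm},
the difference between the fields $t_X$ of two prescriptions is also a
c-number. Both are smooth in families by T3 and T4, and so both are natural by
Lemma \ref{lem:poly}. A change of prescription thus replaces $t$ by $t+C$ for
some $C\in\cN^1$, and replaces $E$ by $E+\delta C$. This proves part (a) of
Theorem \ref{thm:obs}.

\subsection{Proof that $E$ vanishes if and only if $B$ does}

We give the argument for $C=0$. It uses only the covariance of $t$ and part
(a), so it applies equally to $t+C$.

The automorphism $\Lambda$ changes a variation $Y$ by $\delta_Y\hat\Lambda$. The
covariance of $t$ therefore gives
$\delta_{\hat\Lambda}t_Y=-t_{\delta_Y\hat\Lambda}$. On the other hand,
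$\delta_YB(\Lambda)=(\delta_Yt)_{\hat\Lambda}+t_{\delta_Y\hat\Lambda}$. Since
$B$ is a c-number, we conclude that
\begin{equation}\label{EdB}
E(\hat\Lambda,Y)=-\delta_YB(\Lambda).
\end{equation}

Suppose that $E=0$. In local coordinates, write $B(\Lambda)$ as the integral of
$\Lambda$ paired with a function of the jet of $b$. By \eqref{EdB}, this
function is locally constant. It vanishes on flat jets, because the natural
coefficients in $B$ have positive dimension. Every jet can be deformed to a
flat one, so $B=0$.

The converse follows from \eqref{EdB} and the next lemma.

\begin{lemma}\label{lem:takens}
If $E\in\cN^2$ obeys $E(\hat\Lambda,Y)=0$ for all $b$, $\Lambda$ and $Y$, then
$E=0$.
\end{lemma}

\begin{proof}
Write $E(X,Y)=\langle\cE_b(X),Y\rangle$, where $\cE_b$ is a natural differential
operator whose components have dimension at most $D$. The identity
$\cE_b(\hat\Lambda)=0$ is local, so it holds for $\Lambda$ of any support. Take
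$b=b_0+\beta$ on $\mathbb R^D$, and let $\Lambda$ be a translation. Then
\begin{equation}\label{transl}
\cE_{b_0+\beta}(\partial_\mu\beta)=0 .
\end{equation}

Suppose that $E\ne0$. In the normal gauge of appendix A, $\cE_b(X)(0)$ is a
nonzero polynomial in the Taylor coefficients of $\beta$ and $X$. Each
coefficient of $\beta$ has dimension at least one. Hence the expansion of
$\cE_{b_0+\beta}$ in powers of $\beta$ has a lowest nonvanishing term
$\cE^{(j)}(\beta,\dots,\beta;X)$, with $j\le D$. If $j=D$, the polynomial can
contain only the undifferentiated $V_F$ and $X$. In that case $\cE^{(D)}$
contains no derivatives.

Insert $\beta=\sum_{i=0}^js_i\beta_ie^{k_i\cdot x}$ in \eqref{transl}, with
constant $\beta_i$, and extract the coefficient of $s_0\cdots s_j$ at $x=0$.
We obtain
\[
\sum_{i=0}^jk_{i\mu}\,\cE_i(k_0,\dots,k_j)=0 .
\]
Here $\cE_i$ is $\cE^{(j)}$ evaluated with the $i$-th exponential in place of
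$X$ and the others in place of $\beta$. It is a polynomial in the $k$'s. If
$j<D$, the $j+1$ covectors $k_i$ are generically independent, so every $\cE_i$
vanishes. If $j=D$, the $\cE_i$ do not depend on the $k$'s, and again they
vanish. In both cases $\cE^{(j)}=0$, which is a contradiction.
\end{proof}

This proves part (b) of Theorem \ref{thm:obs}.

\paragraph{Remark:} The use of translations comes from work on Takens' problem
\cite{ta,ap}. For metric variations, the implication in Lemma \ref{lem:takens}
is stated in \cite[\S6.2.6]{hw} with only an indication of proof. A bound on
the dimension is essential, since conserved curvature tensors of sufficiently
high dimension need not be variational \cite{nv}.

\subsection{Proof that T11 can be imposed when $p=0$}

If T11 holds, then $E=0$ by \eqref{curv}, so $p=0$. Conversely, let the theory
be nondegenerate and let $E+\delta C=0$. Extend the map $\pi$ of Lemma
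\ref{lem:pi} by zero to functionals of degree other than two. Apply (F4) with
the vertex $z_1(F)=C(\pi F)$. This replaces $t$ by $t+C$, so we may assume that
$E=0$. If $B=0$ from the start, then $E=0$ already and this step is not needed.

Suppose now that $c_X$ vanishes in orders less than $N$, where $N\ge2$. Then
$\cD_X\cS$ also vanishes in those orders, and it equals $\ii c_X$ at order $N$.
Consider the equation $\cD_X\cD_Y\cS=\cD_Y\cD_X\cS$ at order $N-2$. Only the
terms $\partial_{Q_X}$ and $\partial_{Q_Y}$ of the outer operators contribute.
Hence the terms of order $N$ in $c$ satisfy
\begin{equation}\label{symm}
c_X(Q_Y,F_2,\dots,F_n)=c_Y(Q_X,F_2,\dots,F_n).
\end{equation}

Let $\Pi F=Q_{\pi F}$. This is a projection onto the functionals of the form
$Q_X$. Put $\Pi^\perp=1-\Pi$. For arguments whose degrees add up to $N+2$,
define
\begin{equation}
z_{n+1}(F_0,\dots,F_n)=\sum_{j=0}^n
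c_{\pi F_j}\big(\Pi^\perp F_0,\dots,\Pi^\perp F_{j-1},F_{j+1},\dots,F_n\big),
\end{equation}
and let $z$ vanish in all other orders. This is a real natural functional, and
it vanishes on arguments of degree at most one.

To check that $z$ is symmetric, let each argument lie either in the image or
in the kernel of $\Pi$. If all lie in the kernel, then $z=0$. Otherwise, $z$ is
$c_X$ evaluated on the remaining arguments, where $Q_X$ is the first argument
lying in the image. By \eqref{symm}, any other argument in the image gives the
same value. So $z$ is a vertex, and
\[
z_{n+1}(Q_X,F_1,\dots,F_n)=c_X(F_1,\dots,F_n).
\]

Replace $\cS(F)$ by $\cS(F+z^\sharp(F))$. This changes nothing in orders less
than $N+2$, and it adds $\ii z$ at order $N+2$. It changes no Wick power,
because $z$ has at least two arguments. In particular, $t$ and $E$ are
unchanged. The series $\cD_X\cS$ is unchanged in orders less than $N$. At order
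$N$ it becomes $\ii c_X-\ii z(Q_X,\,\cdot\,)=0$.

We repeat this step for successive values of $N$. Each time-ordered product is
changed only finitely many times. The limit is therefore a prescription, and it
satisfies T11. This completes the proof of Theorem \ref{thm:obs}. \qed

\subsection{Proof that $p$ vanishes in the cases of Corollary \ref{cor:van}}

For odd $D$ we have $\cI=0$. For even $D$, the invariant polynomials on the
Lorentz algebra are generated by traces of even powers and by the Pfaffian,
which has degree $D/2$. If $D$ is divisible by four, all of these generators
have even degree, whereas $D/2+1$ is odd. This proves (a) and (b).

A discrete symmetry of the free theory turns one prescription into another. By
Theorem \ref{thm:obs}(a), it preserves the class of $E$. The isomorphism of
Proposition \ref{prop:coh} is equivariant under such symmetries, except that it
involves an integral over $M$, which changes sign with the orientation. Hence
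$p$ is odd under a reflection and even under a charge conjugation.

The traces are even under a reflection and the Pfaffian is odd. An odd
invariant polynomial of degree $D/2+1$ is therefore the Pfaffian times a
$G$-invariant linear form on $\fg$. This linear form must be preserved by every
charge conjugation, so it vanishes under the hypothesis of (c). \qed

\section{Outlook}

We have reduced both the conservation of the interacting stress tensor and
the Principle of Perturbative Agreement to the vanishing of one polynomial,
which depends only on the free theory. We have not computed $p$ for chiral
fermions. One expects it to be proportional to the index polynomial of
\cite{aw}, as the low dimensional calculations of \cite{z3} suggest. Our
results also concern background gauge fields only. For dynamical gauge fields
one would have to reconcile the redefinitions of section 6 with the BRST Ward
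identities, as is done for gauge backgrounds in four dimensions in \cite{z4}.

All statements about interacting fields in this paper are identities between
formal power series. In two dimensions, the tensor \eqref{twod} needs no
correction beyond first order in the coupling. It would be interesting to know
whether it is conserved in a nonperturbative construction of $P(\varphi)_2$
models on curved spacetimes.

\appendix

\section{Polynomial dependence on the background}

A background is in \emph{normal gauge} at the origin if
$x^\mu(g_{\mu\nu}-\eta_{\mu\nu})=0$ and $x^\mu A_\mu=0$. For a coframe, the
first condition is replaced by the requirements that $e$ be symmetric and that
$e^a_\mu x^\mu=x^a$. Every germ can be put in normal gauge, uniquely up to the
action of $K$. The Taylor coefficients of $b-b_0$ in this gauge are polynomials
in the curvatures, in $V$ and in their covariant derivatives, and conversely
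\cite{abp}. Each of them has dimension at least one.

The following lemma is a variant of the scaling arguments in \cite{hw1,km}.

\begin{lemma}\label{lem:poly}
Let $C[b,X](x)$ be a tensor that depends covariantly on the germs of $b$ and
$X$ at $x$, and that is either linear in $X$ or independent of it. Suppose that
$C$ is smooth in families and scales almost homogeneously with dimension $d$.
Then $C$ is natural of dimension $d$. In particular, $C=0$ if $d<0$.
\end{lemma}

\begin{proof}
Use normal gauge at $x=0$. Let $u_j$ be the Taylor coefficients of
$(b-b_0,X)$, and let $d_j\ge0$ be their dimensions. Dilating the coordinates and
rescaling the background gives germs $(b_\lambda,X_\lambda)$ with Taylor
coefficients $\lambda^{d_j}u_j$. This family is smooth at $\lambda=0$, where the
background is flat. By locality, we may cut it off to a compactly supported
perturbation of $b_0$.

By covariance and scaling, $C[b_\lambda,X_\lambda](0)$ is $\lambda^d$ times a
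polynomial in $\log\lambda$ with constant term $C[b,X](0)$. Smoothness at
$\lambda=0$ excludes the logarithms. It also forces $C=0$ if $d<0$.

Let $d\ge0$. By Taylor's theorem, $(b_\lambda,X_\lambda)$ is the polynomial with
coefficients $\lambda^{d_j}u_j$, for $d_j\le d$, plus $\lambda^{d+1}$ times a
function that is smooth in $(\lambda,x)$. Treat these coefficients and the
factor $\lambda^{d+1}$ as independent parameters. Smoothness in families gives
\[
\lambda^dC[b,X](0)=\Gamma(\lambda^{d_j}u_j)+O(\lambda^{d+1}),
\]
where $\Gamma$ is the value of $C$ on polynomial data. The function $\Gamma$ is
smooth, is the same for all $b$ and $X$, and is linear in the coefficients of
$X$ if $X$ is present. Comparing the terms of order $\lambda^d$ shows that $C$
is a polynomial of dimension $d$ in the $u_j$. It is $K$-equivariant by
covariance.
\end{proof}

\section{Closed natural two-forms}

\begin{prop}\label{prop:coh}
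For $D\ge2$, the Chern--Weil construction on the space of jets of backgrounds,
followed by integration over $M$, gives an isomorphism
$\cI\cong H^2(\cN,\delta)$.
\end{prop}

We use one published result, due to Gelfand and Fuks \cite{gf} for $\fh=0$ and
to Khoroshkin \cite{kh} in general. Let $\fh$ be a finite dimensional Lie
algebra, and let $\fL=W_D\ltimes(\fh\otimes\mathbb R[[x^1,\dots,x^D]])$, where
$W_D$ is the Lie algebra of formal vector fields. Then the continuous cochain
complex $C(\fL)$ is quasi-isomorphic to the Weil algebra of
$\mathfrak{gl}_D\oplus\fh$, modulo the ideal of polynomials of degree greater
than $D$ in the curvature generators. The Weil algebra is acyclic, and this
ideal begins in degree $2D+2$. Hence
\begin{equation}\label{GF}
H^m(\fL)=0\qquad\text{for }0<m\le2D .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
Let $\Omega^{r,q}$ be the space of natural $r$-forms on $M$, of any dimension,
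that are alternating and $q$-linear in variations. With the differentials $\dd$
and $\delta$, these spaces form a double complex $\Omega$. It is a direct sum of
subcomplexes, labelled by the dimension of the components of a form minus $r$.
The functionals $\cN^q$ are the integrals of the $D$-forms in the summand with
label zero.

\smallskip\noindent
{\it Step 1: passage to the total complex.} For $q\ge1$, we claim that a
$\dd$-closed form with $r<D$ is $\dd$-exact, and that a $D$-form with vanishing
integral is $\dd$-exact.

Filter by the number $j$ of derivatives on the first variation, and replace
these symmetrized derivatives by a variable $k_a$. The leading part of $\dd$ is
exterior multiplication by $k$. Its anticommutator with contraction by
$\partial/\partial k$ equals $j+D-r$. This provides a $K$-equivariant homotopy
except when $r=D$ and $j=0$. By descending induction on $j$, a closed form with
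$r<D$ is exact. Likewise, a $D$-form is equivalent to one with no derivatives
on the first variation, and such a form vanishes if its integral does.
Antisymmetrizing over the variations proves the claim.

By the usual diagram chase, integration of the $(D,2)$ component identifies
$H^2(\cN,\delta)$ with the summand of $H^{D+2}(\Omega,\dd+\delta)$ that has label
zero.

\smallskip\noindent
{\it Step 2: description of the total complex.} Let $J$ be the space of
infinite jets of oriented and time-oriented backgrounds on $\mathbb R^D$.
Natural forms are forms on $J$ that are invariant under local automorphisms,
and $\dd+\delta$ is the exterior derivative of $J$.

Put $\fh=\fg$ if $g$ is a metric, and $\fh=\fk$ if $g$ is a coframe. Let
$\mathcal G$ be the space of infinite jets at the origin of orientation
preserving local automorphisms. The invariant forms on $\mathcal G$ are the
cochains $C(\fL)$. Let $\mathcal U$ be the space of jets of $b-b_0$ in normal
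gauge. It is a vector space, because the gauge conditions are linear. By
appendix A, the map $\mathcal G\times\mathcal U\to J$ is a principal
$K$-bundle.

It follows that $\Omega$ is the $K$-basic subcomplex of
\[
\mathcal C=C(\fL)\otimes\Omega_{\rm pol}(\mathcal U),
\]
where $\Omega_{\rm pol}$ denotes forms with polynomial coefficients. Only the
matching of the two notions of polynomiality needs comment. At a point of
$\mathcal U$ there are two bases of one-forms on $J$. One consists of the
$\dd x^\mu$ and the covariant derivatives of $X$. The other consists of the
Maurer--Cartan forms transverse to $\fk$ and the differentials of the
coordinates on $\mathcal U$. The change of basis is polynomial on $\mathcal U$
and preserves dimension. Since the coordinates on $\mathcal U$ have positive
dimension, it is a constant invertible matrix plus a strictly triangular one.
Its inverse is therefore polynomial as well.

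\smallskip\noindent
{\it Step 3: computation.} By the polynomial Poincar\'e lemma,
$H(\mathcal C)=H(\fL)$. The group $K$ acts completely reducibly on
$\mathcal C$. The projection of the Maurer--Cartan form onto $\fk$, along an
invariant complement, is a connection. By Cartan's theorem \cite{ghv,gs}, the
basic cohomology of $\mathcal C$ is the cohomology of the Cartan complex
$(\Sym\fk^*\otimes\mathcal C)^K$.

Filtering this complex by polynomial degree gives a spectral sequence with
first page $(\Sym\fk^*\otimes H(\fL))^K$, in which $\fk^*$ has degree two. By
\eqref{GF}, the only entries of total degree at most $2D$ are the spaces
$(\Sym^j\fk^*)^K$, in degree $2j$. They consist of cocycles. They cannot be hit
by a differential, since there are no entries of odd degree below $2D$.

Thus the Chern--Weil map identifies $H^m(\Omega)$ with $(\Sym^{m/2}\fk^*)^K$ for
even $m\le2D$, and $H^m(\Omega)=0$ for odd $m\le2D$. The Chern--Weil forms are
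scale invariant, so they lie in the summand with label zero. Since $D\ge2$, we
may take $m=D+2$.
\end{proof}

\end{document}
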